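\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\op{{\rm op}}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tD}{\widetilde D}

\begin{document}

\title[CLT of the empirical spectral distribution]{Universality of sample covariance matrices without independent entries: CLT of the empirical spectral distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem (CLT) for the unsmoothed empirical spectral distribution, and for individual bulk eigenvalues, of sample covariance matrices whose observations have dependent coordinates. Apart from moment bounds on norms and inner products, the only hypothesis is the Bai--Zhou condition for the Marchenko--Pastur law itself. The mean and variance depend on the population through two numbers, and these decide exactly when the fluctuations are those of the Wishart ensemble. The result covers all isotropic log-concave populations, random tensors, and polynomial kernel matrices.
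\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_1,\dots,\xi_n$ be independent copies of a random vector $x\in\R^p$ with $\E xx^T=I$. The sample covariance matrix and its empirical spectral distribution (ESD) are
$$
A_n=\frac1n\sum_{k=1}^n\xi_k\xi_k^T,\qquad F^{A_n}(t)=\frac1p\#\{j:\lambda_j\le t\},
$$
where $\lambda_1\le\dots\le\lambda_p$ are the eigenvalues of $A_n$. When $p/n$ has a positive limit, $F^{A_n}$ converges to the Marchenko--Pastur (MP) law. This law of large numbers does not need independent coordinates. Dependence was allowed already in \cite{MP}, log-concave vectors were treated in \cite{PP}, and Bai and Zhou \cite{BZ} showed that it is enough to have
\begin{equation}\label{BZ}
\sup_{\|B\|\le1}\Var(x^TBx)=o(p^2).
\end{equation}

The corresponding CLT is far less general. Pan, Shao and Zhou \cite{PSZ} raised the problem of a CLT for $F^{A_n}(t)$, with inference from individual eigenvalues as the goal. They proved one for a kernel-smoothed ESD with bandwidth near $n^{-1/2}$, assuming i.i.d.\ coordinates with $32$ moments and Gaussian fourth moment. Without smoothing, Gaussian fluctuations are known for Gaussian ensembles \cite{Gu,Su,OR}, for matrices matching these to four moments \cite{DV,TV}, and for Wigner matrices with light tails \cite{BM,LS}. All these results concern independent entries.

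For dependent coordinates there are CLTs for fixed smooth test functions in particular models, such as unconditional log-concave vectors \cite{GLPP} and tensor products \cite{Ly}. They extend the theorems of \cite{BS,PZ}. Local laws and edge universality have recently been obtained under concentration hypotheses on all quadratic forms \cite{FMPW,MM,CL}. We know of no CLT for $F^{A_n}(t)$ or for a bulk eigenvalue in these settings.

The aim of this paper is to show that the condition \eqref{BZ} for the law of large numbers is also sufficient for the CLT, once $|x|^2$ and the inner product of two observations have enough moments. No rate is required in \eqref{BZ}. In particular $\Var(x^TBx)$ may exceed $\tr B^2$ by a power of $p$, as it does for random tensors.

\section{Main results}

Throughout, $c_n=p/n\to c\in(0,\infty)$, the law of $x$ may depend on $n$, and $x'$ is an independent copy of $x$. We write $\F_{c_n}$ for the MP distribution function and $f_{c_n}$ for its density. We fix an integer $d$ and a compact interval $J\subset((1-\sqrt c)^2,(1+\sqrt c)^2)$. Put
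\begin{gather*}
\omega_n=\frac1p+\sup_{B=B^T,\ \|B\|\le1}\frac{\Var(x^TBx)}{p^2},\\
L_n=1+\frac{(\E||x|^2-p|^8)^{1/8}+(\E|x^Tx'|^{16})^{1/16}}{\sqrt p}.
\end{gather*}
Our only assumption, besides $\E xx^T=I$, is
\begin{equation}\label{A}
\omega_n\to0\qquad\text{and}\qquad \frac{\ln L_n}{\ln\omega_n}\to0 .
\end{equation}
For bounded $L_n$ this is exactly \eqref{BZ}. The population enters the answer through
$$
V_n=\frac{\Var(|x|^2)}{p},\qquad \Theta_n=\frac{\E(x^Tx')^4}{p^2}.
$$
Both are at most $L_n^4=n^{o(1)}$. For $t\in J$ define $\vartheta=\vartheta(t)\in(0,\pi)$ by $t=1+c_n-2\sqrt{c_n}\cos\vartheta$, write $\vartheta'=\vartheta(t')$, and set
\begin{align*}
\mu_n(t)&=\frac{V_n}2\sin2\vartheta+\frac{\Theta_n}4\sin4\vartheta,\\
\sigma_n(t,t')&=\ln\frac1{|t-t'|+n^{-1}}+V_n\sin\vartheta\sin\vartheta'+\frac{\Theta_n}2\sin2\vartheta\sin2\vartheta'.
\end{align*}

\begin{theorem}\label{T1}
Assume \eqref{A}. Let $t_1,\dots,t_d\in J$, possibly depending on $n$, satisfy
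\begin{equation}\label{R}
\frac{\sigma_n(t_i,t_j)}{\sqrt{\sigma_n(t_i,t_i)\sigma_n(t_j,t_j)}}\to R_{ij}.
\end{equation}
Then the vector
$$
\frac{\pi p\,\big(F^{A_n}(t_j)-\F_{c_n}(t_j)\big)-\mu_n(t_j)}{\sqrt{\sigma_n(t_j,t_j)}},\qquad j=1,\dots,d,
$$
converges in distribution to $N(0,R)$.
\end{theorem}

\begin{corollary}\label{C1}
Assume \eqref{A}. The convergence
\begin{equation}\label{univ}
\frac{\pi p}{\sqrt{\ln n}}\big(F^{A_n}(t)-\F_{c_n}(t)\big)\to N(0,1)
\end{equation}
holds at every fixed $t\in((1-\sqrt c)^2,(1+\sqrt c)^2)$ if and only if $V_n+\Theta_n=o(\sqrt{\ln n})$. In that case the limits at distinct points are independent.
\end{corollary}

\begin{remark}\label{ex}
The following statements are verified in Appendix 2.
\begin{itemize}
\item[(a)] \eqref{univ} holds for i.i.d.\ standardized coordinates with $16$ moments.
\item[(b)] \eqref{univ} holds for every isotropic log-concave $x$, for instance the uniform distribution on any isotropic convex body.
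\item[(c)] Let $x=u_1\otimes\dots\otimes u_k$, with $u_i$ independent and uniform on the sphere of radius $\sqrt N$ in $\R^N$, and $k=o(\ln N)$. Then \eqref{A} holds, $V_n=0$ and $\Theta_n\sim3^k$. Thus \eqref{univ} holds at all bulk points if and only if $3^k=o(\sqrt{\ln n})$.
\item[(d)] \eqref{univ} holds if $x$ is an orthonormal basis of spherical harmonics of fixed degree, evaluated at a uniform point of $S^{N-1}$. This is the Gegenbauer kernel matrix in the polynomial regime, whose global law is studied in \cite{LY}.
\item[(e)] Condition \eqref{BZ} cannot be dropped. There is a population with bounded $L_n$ for which the limit in \eqref{univ} is $N(0,2)$.
\end{itemize}
\end{remark}

The second theorem concerns individual eigenvalues.

\begin{theorem}\label{T2}
Assume \eqref{A}. Let $k_j$ be integers and $t_j\in J$ the quantiles given by $p\,\F_{c_n}(t_j)=k_j$. If \eqref{R} holds, then the vector
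$$
\frac{\pi p f_{c_n}(t_j)(\lambda_{k_j}-t_j)+\mu_n(t_j)}{\sqrt{\sigma_n(t_j,t_j)}},\qquad j=1,\dots,d,
$$
converges in distribution to $N(0,R)$.
\end{theorem}

Both theorems follow from a result for the log-determinant. Logarithms are principal branches. For $\Im z>0$ let
$$
X_n(z)=\tr\ln(A_n-z)-p\int\ln(\lambda-z)\,d\F_{c_n}(\lambda).
$$
Then $-(\pi p)^{-1}\Im X_n(t+ih)$ is $F^{A_n}-\F_{c_n}$ smoothed by the Cauchy kernel of bandwidth $h$. Let $\zeta=\zeta(z)$ be the point of the upper half of the unit disc with
$$
z=(1-\sqrt{c_n}\,\zeta)(1-\sqrt{c_n}/\zeta),
$$
and put
$$
\mathcal C_n(u)=-2\ln(1-u)+(V_n-2)u+\frac{\Theta_n-3}{2}u^2,\qquad
\mathcal M_n(\zeta)=-\frac{\ln(1-\zeta^2)+\mathcal C_n(\zeta^2)}2 .
$$

\begin{theorem}\label{T3}
Assume \eqref{A}. Let $0<h\le1$ with $nh\to\infty$, let $t_j\in J$, and put $\zeta_j=\zeta(t_j+ih)$. Let $v_1,\dots,v_d$ be bounded complex sequences such that
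$$
\frac12\Re\sum_{i,j}\big(v_iv_j\,\mathcal C_n(\zeta_i\zeta_j)+v_i\bar v_j\,\mathcal C_n(\zeta_i\bar\zeta_j)\big)\to\sigma^2<\infty .
$$
Then $\Re\sum_jv_j\big(X_n(t_j+ih)-\mathcal M_n(\zeta_j)\big)\to N(0,\sigma^2)$ in distribution.
\end{theorem}

\begin{remark}
Theorem \ref{T3} allows every bandwidth between the eigenvalue spacing and the global scale. For fixed $h$ and i.i.d.\ coordinates, $\Theta_n\to3$ and one recovers the formulas of \cite{BS,PZ} for these test functions. We do not treat the spectral edges or a general population covariance, and the numbers $8$ and $16$ in $L_n$ are not claimed to be optimal.
\end{remark}

Section \ref{S3} describes the effect of adding one observation. Section \ref{S4} establishes the orders of the resulting quantities, which is the main step. Section \ref{S5} finds the covariance function. Theorem \ref{T3} is proved in Section \ref{S6} and the other results in Section \ref{S7}. Two technical lemmas are in Appendix 1.

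We end this section with the idea of the proof. We add the observations one at a time and move the spectral parameter along a characteristic, so that the resolvent $G$ is nearly a martingale. This goes back to \cite{MP}; for its modern use see \cite{SW}, and \cite{Ca} for counting functions. The usual next step is to apply concentration of quadratic forms to $x^TGx$. Under \eqref{BZ} that estimate is much too weak.

Instead we regard $x^TGx'$ as a kernel on the sample space, with $x,x'$ fresh observations, and follow its entrywise square as an integral operator. This operator evolves by a Riccati equation, as squared resolvent entries do for band matrices \cite{DY}. Condition \eqref{BZ} says that it starts close to a constant kernel, and we show that it stays so. The bound is analogous to the two-resolvent estimates of \cite{CES}. It forces the increments of $x^TGx'$ to be nearly Gaussian. So the resolvent supplies the concentration that the population lacks, and only $V_n$ and $\Theta_n$ survive from the initial data.

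\section{The effect of one observation}\label{S3}

In Sections \ref{S3}--\ref{S6} we work under the assumptions of Theorem \ref{T3}, with $n$ large. Constants $C$ depend only on $c$, $J$ and $d$.

The indices $\alpha,\beta$ run over the $2d$ points $\zeta_j,\bar\zeta_j$, and are omitted when no confusion can arise. For such a point put
$$
b=1-\sqrt{c_n}\,\zeta,\qquad z=b(1-\sqrt{c_n}/\zeta).
$$
Then $|\Im\zeta|\ge1/C$ and $1-|\zeta|\ge h/C$, while $\Im b$ and $\Im z=\pm h$ have opposite signs. For $0\le k\le n$ define
$$
m=m_k=n-k+nh,\qquad \ell=\ell_k=\min\{m_k,\ \omega_n^{-1/10}n/m_k\}.
$$
Note that $\ell\le m$ and $\min_k\ell_k\to\infty$. Let
$$
A_{(k)}=\frac1n\sum_{j\le k}\xi_j\xi_j^T,\qquad z_k=z-\Big(1-\frac kn\Big)b,\qquad G_k=(A_{(k)}-z_k)^{-1}.
$$
We have $|\Im z_k|\ge m/(Cn)$. The main objects are
$$
\Gamma_k(x,x')=\frac bn\,x^TG_kx',\qquad D_k(x)=\Gamma_k(x,x)-(1-b).
$$
Their initial values are
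\begin{equation}\label{init}
\Gamma_0=\frac{\zeta\,x^Tx'}{\sqrt{pn}},\qquad D_0=\frac{\zeta(|x|^2-p)}{\sqrt{pn}}.
\end{equation}

Averages $\av{\cdot}$ and norms $\|\cdot\|_q$ refer to $x$, or to $(x,x')$, with the observations frozen. For a kernel $K$ we write $K_y=K(\cdot,y)$. We write $K[f]$ for its action as an integral operator on $L^2$ of the law of $x$, and $K\circ K'$ for composition. Juxtaposition means pointwise product, and $(f\otimes f')(x,x')=f(x)f'(x')$. The operator, Schatten-$4$ and Hilbert--Schmidt norms satisfy $\|K\|_{\op}\le\|K\|_{S_4}\le\|K\|_2$. Since $\E xx^T=I$, the map sending a matrix $B$ to the kernel $x^TBx'$ preserves products and these three norms.

For a pair of indices put $u=\zeta_\alpha\zeta_\beta$ and
$$
\phi_k^{\alpha\beta}=\Gamma_k^\alpha\Gamma_k^\beta,\qquad \gamma_k^{\alpha\beta}=\frac{u}{n-ku},\qquad \psi_k^{\alpha\beta}=\phi_k^{\alpha\beta}-\gamma_k^{\alpha\beta}.
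$$
Then
\begin{equation}\label{gam}
|\gamma_k|\le C/m,\qquad \gamma_{k+1}-\gamma_k=\gamma_k^2+O(m^{-3}).
\end{equation}
If $\zeta_\alpha$ and $\zeta_\beta$ lie in the same half-plane, $\arg u$ stays away from $0$ modulo $2\pi$, and so $|\gamma_k^{\alpha\beta}|\le C/n$.

Let $\delta=1/40$ and let $\eps>0$ be small. We call $k$ \emph{regular} if, for all indices,
\begin{equation}\label{reg}
\|\Gamma_k\|_{16}\le m^{-1/2}\ell^{\eps},\qquad \|D_k\|_8\le m^{-1/2}\ell^{3\eps},\qquad \|\psi_k\|_{\op}\le m^{-1}\ell^{-\delta}.
\end{equation}
We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le C\ell^{C_0\eps}Y$ with an absolute constant $C_0$. Only finitely many $C_0$ occur, and $\eps$ is fixed so that $C_0\eps<\delta/16$ for all of them.

\begin{lemma}\label{L1}
If $k$ is regular, then
\begin{gather}
\|\Gamma[f]\|_{16}\prec m^{-9/16}\|f\|_2,\qquad \|\Gamma^\alpha\circ\Gamma^\beta\|_{16}\prec m^{-17/16},\label{a}\\
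\|\psi[f]\|_8\prec m^{-1}\ell^{-\delta/8}\|f\|_2,\qquad \|\phi\circ\phi-\gamma^2\|_8\prec m^{-2}\ell^{-\delta/8}.\label{b}
\end{gather}
If $\zeta_\alpha$ and $\zeta_\beta$ lie in opposite half-planes, then also $\|\psi^{\alpha\beta}[1]\|_2\prec m^{-3/2}$.
\end{lemma}

\begin{proof}
Let $w(x)=\max_\alpha\|\Gamma^\alpha_x\|_2=\max_\alpha|b||Gx|/n$. The identity $|Gx|^2=\Im(x^TGx)/\Im z_k$ gives $w^2\le Cm^{-1}(1+\max_\alpha|D^\alpha|)$. Put $S=\{x:\max_\alpha|D^\alpha(x)|\le1\}$. Then
\begin{equation}\label{w}
w\le Cm^{-1/2}\text{ on }S,\quad \|w1_{S^c}\|_{16}\prec m^{-3/4},\quad \|w\|_{16}\le Cm^{-1/2},\quad \|\Gamma\|_{\op}\le \frac Cm .
\end{equation}
Let $\|f\|_2=1$, so that $|\Gamma[f]|\le w$. By \eqref{w},
$$
\av{1_S|\Gamma[f]|^{16}}\le Cm^{-7}\|\Gamma[f]\|_2^2\le Cm^{-9}.
$$
Together with the bound on $S^c$ this proves the first part of \eqref{a}. For the second, take $f=\Gamma^\alpha_x$ and then the $L^{16}$ norm in $x$.

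Next, H\"older's inequality gives
$$
|\psi[f](x)|\le\|\psi_x\|_2\le \frac Cm+w(x)^{6/7}\max_\alpha\|\Gamma^\alpha_x\|_{16}^{8/7}.
$$
Hence $\|1_S\psi[f]\|_{14}\prec m^{-1}$. Interpolation with $\|\psi[f]\|_2\le m^{-1}\ell^{-\delta}$ yields $\|1_S\psi[f]\|_8\prec m^{-1}\ell^{-\delta/8}$. On $S^c$, which has probability $\prec m^{-4}$, the same pointwise bound and \eqref{w} give $\|1_{S^c}\psi[f]\|_8\prec m^{-17/14}$. This is the first part of \eqref{b}. The second follows from
$$
(\phi\circ\phi)(x,x')-\gamma^2=\gamma\,\psi[1](x)+\psi[\phi_x](x')
$$
and $\|\phi\|_8\prec m^{-1}$.

Finally, $n(z_k^\alpha-z_k^\beta)\gamma_k^{\alpha\beta}=b^\beta-b^\alpha$ by direct computation. The resolvent identity for $G^\alpha G^\beta$ therefore gives
$$
\psi^{\alpha\beta}[1]=\gamma^{\alpha\beta}\,\frac{b^\beta D^\alpha-b^\alpha D^\beta}{b^\beta-b^\alpha}.
$$
For opposite half-planes $|b^\beta-b^\alpha|\ge1/C$, and the last claim follows.
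\end{proof}

Now let $k<n$ be regular and let $y=\xi_{k+1}$. Write $\E_y$ for the conditional expectation given $\xi_1,\dots,\xi_k$. Put
$$
r=r_k=m^{-1/2}+\max_\alpha\big(\|\Gamma_y^\alpha\|_{16}+|D^\alpha(y)|\big),\qquad \chi=\chi_k=1\{r\le m^{-1/4}\}.
$$
By \eqref{reg}, $\E_yr^8\prec m^{-4}$. Therefore
\begin{equation}\label{r}
\begin{gathered}
\E_yr^j\prec m^{-j/2},\qquad \E_y(1-\chi)r^j\prec m^{-2-j/4}\qquad(0\le j\le8),\\
\E_y\chi r^j\prec m^{-2-j/4}\qquad(j\ge8).
\end{gathered}
\end{equation}
Define the truncated increments $\Delta=\chi(\Gamma_{k+1}-\Gamma_k)$ and $\Delta_\circ=\chi(D_{k+1}-D_k)$. Thus $\Delta_\circ(x)=\Delta(x,x)$.

\begin{lemma}\label{L2}
If $k<n$ is regular, then
\begin{gather}
\|\Delta\|_{16}+\|\Delta_\circ\|_8\le C\chi r^2,\qquad \E_y\|\Delta_\circ\|_8^2\le Cm^{-2}\ell^{4\eps},\label{s1}\\
\Delta=-\Gamma_y\otimes\Gamma_y+e,\qquad \E_y\|e\|_{16}^2\prec m^{-17/8},\label{s2}\\
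\Delta^\alpha_\circ=-\psi_y^{\alpha\alpha}+e_\circ,\qquad \E_y\|e_\circ\|_2^2\prec m^{-2}\ell^{-2\delta},\label{s3}\\
\|\E_y\Delta\|_{16}\prec m^{-25/16},\qquad \big\|\E_y\Delta^\alpha_\circ-\gamma^{\alpha\alpha}\av{D^\alpha}-\psi^{\alpha\alpha}[D^\alpha]\big\|_8\prec m^{-2},\label{s4}\\
\|\E_y\Delta^\alpha\Delta^\beta-\phi^{\alpha\beta}\circ\phi^{\alpha\beta}\|_8\prec m^{-33/16}.\label{s5}
\end{gather}
\end{lemma}

\begin{proof}
In this proof kernels are measured by $\|K\|_{16}+\|K(x,x)\|_8$. In this norm $f\otimes f'$ has size at most $2\|f\|_{16}\|f'\|_{16}$.

Let $H=(A_{(k)}-z_{k+1})^{-1}$, and define $\tG,\tD$ from $H$ as $\Gamma,\,D$ were defined from $G$. Since $H-G=bGH/n$, we have $\tG-\Gamma=\Gamma\circ\tG$ and $|Hx|\le C|Gx|$. A composition of $j\ge2$ factors, each equal to $\Gamma$ or $\tG$, is bounded pointwise by $Cm^{2-j}w(x)w(x')$. By \eqref{w} its norm is $O(m^{1-j})$. As $w(y)\le r$, we also get
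\begin{equation}\label{tilde}
\|\tG_y-\Gamma_y\|_{16}+|\tD(y)-D(y)|\le Cr^2,\qquad \|\tD-D\|_8\le C/m.
\end{equation}
We have $1+y^THy/n=(1+\tD(y))/b$, so the Sherman--Morrison formula reads
$$
\Gamma_{k+1}-\Gamma_k=\tG\circ\tG-\frac{\tG_y\otimes\tG_y}{1+\tD(y)}-\Gamma\circ\tG\circ\tG .
$$
Expanding the denominator on $\{\chi=1\}$ gives
\begin{align}
\Delta&=\chi\big\{\tG\circ\tG-\tG_y\otimes\tG_y+D(y)\,\Gamma_y\otimes\Gamma_y+O(r^4)\big\}\label{e1}\\
&=\chi\big\{\Gamma\circ\Gamma-\Gamma_y\otimes\Gamma_y+O(r^3)\big\}.\label{e2}
\end{align}

The first bound in \eqref{s1} is immediate. For the second, use
$$
\|\Delta_\circ\|_8\le C(\|\Gamma_y\|_{16}^2+m^{-1}+r^3)
$$
and \eqref{reg}. Claim \eqref{s2} follows from \eqref{e2}, \eqref{a} and \eqref{r}. On the diagonal, $\Gamma\circ\Gamma-\Gamma_y\otimes\Gamma_y$ equals $\psi^{\alpha\alpha}[1]-\psi_y^{\alpha\alpha}$, which gives \eqref{s3}. Since $\E_y(\phi_y\otimes\phi_y)=\phi\circ\phi$, \eqref{s5} follows from \eqref{s2} by the Cauchy--Schwarz inequality.

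In \eqref{e1} the first two terms cancel under $\E_y$ once $\chi$ is removed. By \eqref{r},
$$
\E_y\Delta=\E_y\big[D(y)\,\Gamma_y\otimes\Gamma_y\big]+O_\prec(m^{-2}).
$$
On the diagonal the main term is $\phi^{\alpha\alpha}[D^\alpha]$, which proves the second part of \eqref{s4}. At $(x,x')$ it is $\Gamma[D\Gamma_x](x')$. By \eqref{a} its $L^{16}$ norm is $\prec m^{-9/16}\|D\|_4\|\Gamma\|_{16}\prec m^{-25/16}$.
\end{proof}

\section{The orders of the resolvent kernels}\label{S4}

Let $T$ be the first $k$ such that $k$ is not regular, or $k\ge1$ and $\chi_{k-1}=0$. Put $T=n$ if there is no such $k\le n$. This is a stopping time, and every $k<T$ is regular. From now on all increments are set to zero for $k\ge T$. By \eqref{r}, the event $\Omega=\{\chi_k=1\text{ for all }k<T\}$ has probability tending to one. On $\Omega$,
$$
\Gamma_k=\Gamma_0+\sum_{j<k}\Delta_j\qquad(k\le T),
$$
and likewise for $D_k$.

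The bounds in this section and the next hold for all $k\le T$ simultaneously, with probability tending to one. Sums of conditional means are estimated by \eqref{sum}, and martingales by Lemma \ref{L3}, both in Appendix 1.

\begin{proposition}\label{P1}
With probability tending to one, $T=n$ and
\begin{equation}\label{meanD}
\av{D_k}\prec m^{-1/2}\ell^{-\delta}\qquad\text{for all }k\le n.
\end{equation}
\end{proposition}

\begin{proof}
We have $\ell_0\asymp\omega_n^{-1/10}$. By \eqref{A}, \eqref{init} and Lemma \ref{L4},
$$
\|\Gamma_0\|_{16}+\|D_0\|_8\le m_0^{-1/2}\ell_0^{\eps/2},\qquad \|\psi_0\|_{\op}\le Cm_0^{-1}\ell_0^{-2\delta}.
$$
The right sides only increase if the index $0$ is replaced by $k$. We improve each bound in \eqref{reg} for all $k\le T$. This shows that $T$ is regular, and so $T=n$ on $\Omega$.

\emph{The kernel $\Gamma$.} By \eqref{s4} the conditional means sum to $O(m^{-1/2})$ in $L^{16}$. Let $Z_k=\sum_{j<k}(\Delta_j-\E_y\Delta_j)$. Since $|\Delta^\alpha|^2=\Delta^\alpha\Delta^{\bar\alpha}$, \eqref{s5} and \eqref{b} give
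$$
\big\|\E_y|\Delta|^2\big\|_8\le Cm^{-2}.
$$
This bound has no factor $\ell^{\eps}$, which is what allows the argument to close. By \eqref{s1} and \eqref{r}, $\E_y\|\Delta\|_{16}^{16}\prec m^{-10}$. Apply Burkholder's inequality \eqref{Bu} for each fixed $(x,x')$ and integrate:
$$
\E\|Z_k\|_{16}^{16}\le C\Big(\sum_{j<k}m_j^{-2}\Big)^8+C\sum_{j<k}m_j^{-9}\le Cm_k^{-8}.
$$
Doob's inequality on dyadic blocks, as in Lemma \ref{L3}, gives $\|Z_k\|_{16}\le m^{-1/2}\ell^{\eps/2}$. Hence $\|\Gamma_k\|_{16}\le Cm^{-1/2}\ell^{\eps/2}$.

\emph{The diagonal $D$.} We have $\av{D_0}=0$. By \eqref{s3}, $\E_y|\av{\Delta_\circ}|^2\prec m^{-2}\ell^{-2\delta}$. By \eqref{s4},
$$
|\E_y\av{\Delta_\circ}|\le\frac Cn|\av{D}|+O_\prec(m^{-3/2}\ell^{-\delta}).
$$
Therefore
$$
|\av{D_k}|\le\frac Cn\sum_{j<k}|\av{D_j}|+O_\prec(m^{-1/2}\ell^{-\delta}),
$$
and Gronwall's inequality proves \eqref{meanD} for $k\le T$. Now \eqref{s4} and \eqref{b} give
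\begin{equation}\label{driftD}
\|\E_y\Delta_\circ\|_8\prec m^{-3/2}\ell^{-\delta/8}.
\end{equation}
By \eqref{s1} and Lemma \ref{L3} in $L^8$, the martingale part of $D_k$ is at most $m^{-1/2}\ell^{5\eps/2}$. Hence $\|D_k\|_8\le Cm^{-1/2}\ell^{5\eps/2}$.

\emph{The operator $\psi$.} The increment of $\phi^{\alpha\beta}$ is
$$
Y=\Gamma^\alpha\Delta^\beta+\Gamma^\beta\Delta^\alpha+\Delta^\alpha\Delta^\beta .
$$
By \eqref{s4}, \eqref{s5} and \eqref{gam},
$$
\E_yY-(\gamma_{k+1}-\gamma_k)=\gamma\big(\psi[1]\otimes1+1\otimes\psi[1]\big)+\psi\circ\psi+O_\prec(m^{-33/16})
$$
in Hilbert--Schmidt norm. For indices in the same half-plane $|\gamma|\le C/n$. For opposite half-planes $\|\psi[1]\|_2\prec m^{-3/2}$ by Lemma \ref{L1}. In both cases the right side has operator norm at most
\begin{equation}\label{driftpsi}
\frac Cn\|\psi\|_{\op}+Cm^{-2}\ell^{-2\delta}.
\end{equation}

The martingale part is not small in Hilbert--Schmidt norm, so we estimate it in $S_4$. Write $f=\Gamma^\beta_y=f_1+f_2$, where $f_1=f\,1\{|f|\le m^{1/20}\|f\|_{16}\}$. Then $\|f_2\|_4\le m^{-3/20}\|f\|_{16}$. Moreover $\|\Gamma\|_{S_4}^2\le\|\Gamma\|_{\op}\|\Gamma\|_2\le Cm^{-3/2}$. The kernel $\Gamma^\alpha(f_1\otimes f_1)$ is the operator $\Gamma^\alpha$ composed on both sides with multiplication by $f_1$. Thus
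$$
\|\Gamma^\alpha(f\otimes f)\|_{S_4}\le\|f_1\|_\infty^2\|\Gamma^\alpha\|_{S_4}+2\|\Gamma^\alpha\|_4\|f\|_4\|f_2\|_4\prec m^{-13/20}r^2 .
$$
By \eqref{s2}, the other terms of $Y$ are $\Gamma^\alpha e^\beta$, $\Gamma^\beta e^\alpha$ and $\Delta^\alpha\Delta^\beta$. Bounding these in Hilbert--Schmidt norm by \eqref{s1} and \eqref{s2}, we find
$$
\E_y\|Y\|_{S_4}^2\prec m^{-3-1/8}.
$$
By Lemma \ref{L3} the martingale part is $\prec m^{-1}\ell^{-1/16}$. Since $2\delta<1/16-\delta/16$, this and \eqref{driftpsi} give
$$
\|\psi_k\|_{\op}\le\frac Cn\sum_{j<k}\|\psi_j\|_{\op}+Cm^{-1}\ell^{-2\delta}.
$$
Gronwall's inequality yields $\|\psi_k\|_{\op}\le Cm^{-1}\ell^{-2\delta}$.

As $\min_k\ell_k\to\infty$, all three bounds are better than \eqref{reg}.
\end{proof}

\section{The covariance function}\label{S5}

\begin{proposition}\label{P2}
With probability tending to one, for all $k\le n$ and all $\alpha,\beta$,
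$$
\av{D_k^\alpha D_k^\beta}=2\gamma_k^{\alpha\beta}+\frac{(V_n-2)u}{n}+\frac{(\Theta_n-3)ku^2}{n^2}+O_\prec(m^{-1}\ell^{-\delta/8}).
$$
\end{proposition}

\begin{proof}
We first show that the fourth cumulant of $\Gamma$ is nearly conserved. Let $\Lambda_k=\av{(\Gamma_k^\alpha)^2(\Gamma_k^\beta)^2}$. We claim that
\begin{equation}\label{Lam}
\Lambda_k=\gamma_k^{\alpha\alpha}\gamma_k^{\beta\beta}+2(\gamma_k^{\alpha\beta})^2+\frac{(\Theta_n-3)u^2}{n^2}+O_\prec(m^{-2}\ell^{-\delta/8}).
\end{equation}
By \eqref{init} this is exact at $k=0$. Expand $\Lambda_{k+1}-\Lambda_k$ in powers of $\Delta$.

A linear term is $\av{K\Delta}$, where $K$ is a product of three kernels $\Gamma$, so that $\|K\|_2\prec m^{-3/2}$. Its conditional mean is $\prec m^{-3-1/16}$ by \eqref{s4}. For its second moment, consider the operator $U$ that sends $K$ to the function $y\mapsto\av{K\,(\Gamma_y\otimes\Gamma_y)}$. The kernel of $UU^*$ is $(\Gamma\circ\overline\Gamma)^2$. By \eqref{a},
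$$
\|U\|^2\le\|\Gamma\circ\overline\Gamma\|_4^2\prec m^{-17/8}.
$$
With \eqref{s2} this gives $\E_y|\av{K\Delta}|^2\prec m^{-5-1/8}$.

A term of degree $j\in\{2,3,4\}$ in $\Delta$ is $\prec\chi m^{-(4-j)/2}r^{2j}$. By \eqref{r} its second moment is $\prec m^{-6}$, and for $j\ge3$ its mean is $\prec m^{-7/2}$. For the six quadratic terms we use \eqref{s5}, \eqref{b} and $|\av{\psi}|\le m^{-1}\ell^{-\delta}$. Their means add up to
$$
\gamma^{\beta\beta}(\gamma^{\alpha\alpha})^2+\gamma^{\alpha\alpha}(\gamma^{\beta\beta})^2+4(\gamma^{\alpha\beta})^3+O_\prec(m^{-3}\ell^{-\delta/8}).
$$
By \eqref{gam} the main part is the increment of $\gamma^{\alpha\alpha}\gamma^{\beta\beta}+2(\gamma^{\alpha\beta})^2$, up to $O(m^{-4})$. Summation and Lemma \ref{L3} prove \eqref{Lam}.

Now $\av{D_0^\alpha D_0^\beta}=V_nu/n$, and the increment of $\av{D^\alpha D^\beta}$ is
$$
\av{D^\alpha\Delta_\circ^\beta}+\av{D^\beta\Delta_\circ^\alpha}+\av{\Delta_\circ^\alpha\Delta_\circ^\beta}.
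$$
By \eqref{driftD} the first two terms have conditional mean $\prec m^{-2}\ell^{-\delta/8}$. By \eqref{s3},
$$
\av{D^\beta\Delta_\circ^\alpha}=-\psi^{\alpha\alpha}[D^\beta](y)+\av{D^\beta e_\circ},
$$
so their second moments are $\prec m^{-3}\ell^{-2\delta}$. The last term has second moment $\prec m^{-4}$. By \eqref{s3} and \eqref{Lam} its mean is
\begin{align*}
\av{\psi^{\alpha\alpha}\psi^{\beta\beta}}+O_\prec(m^{-2}\ell^{-\delta})
&=\Lambda_k-\gamma^{\alpha\alpha}\gamma^{\beta\beta}+O_\prec(m^{-2}\ell^{-\delta})\\
&=2(\gamma^{\alpha\beta})^2+\frac{(\Theta_n-3)u^2}{n^2}+O_\prec(m^{-2}\ell^{-\delta/8}).
\end{align*}
Summing, with \eqref{gam}, $\gamma_0=u/n$ and Lemma \ref{L3}, proves the proposition.
\end{proof}

We have $\gamma_k=\ln(1-ku/n)-\ln(1-(k+1)u/n)+O(m^{-2})$. Using also \eqref{sum0} and $\Theta_n=o(n)$, we obtain
\begin{equation}\label{cov}
\sum_{k<n}\gamma_k^{\alpha\beta}=-\ln(1-u)+o(1),\qquad \sum_{k<n}\av{D_k^\alpha D_k^\beta}=\mathcal C_n(u)+o_p(1).
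\end{equation}

\section{The proof of Theorem \ref{T3}}\label{S6}

Fix an index $\alpha$ with $\Im z>0$, and let $\mathcal L_k=\tr\ln(A_{(k)}-z_k)$. With $H$ as in the proof of Lemma \ref{L2},
$$
\mathcal L_{k+1}-\mathcal L_k=\ln\Big(1+\frac{y^THy}n\Big)-\tr\ln\Big(I+\frac{bH}n\Big).
$$
The branches are correct. The rank-one identity behind the first term is analytic in the spectral parameter on the upper half-plane and holds at $i\infty$. For the second term, $\|bH/n\|\le C/m$.

Let $k<T$ and $\chi_k=1$. The first term is
$$
-\ln b+\tD(y)-\tfrac12D(y)^2+O(r^3).
$$
Since $b\tr H/n=1-b+\av{\tD}$ and $b^2\tr H^2/n^2=\av{\phi^{\alpha\alpha}}+O(m^{-2})$, the second term, with its sign, is
$$
b-1-\av{\tD}+\tfrac12\gamma_k^{\alpha\alpha}+O(m^{-1}\ell^{-\delta}).
$$
By \eqref{r} and \eqref{sum0} the error terms sum to $o_p(1)$. The martingales with increments $(\tD-D)(y)-\av{\tD-D}$ and $D(y)^2-\av{D^2}$ have variances tending to zero, by \eqref{tilde} and \eqref{r}. Define
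$$
W^\alpha=\sum_{k<T}\big(D_k^\alpha(\xi_{k+1})-\av{D_k^\alpha}\big).
$$
Proposition \ref{P1} and \eqref{cov} now give
$$
\tr\ln(A_n-z)=p\ln(b-z)+n(b-1-\ln b)+\mathcal M_n(\zeta)+W^\alpha+o_p(1).
$$

We identify the deterministic part. The function $g=1/(b-z)$ has $\Im g>0$ and satisfies $1/b=1+c_ng$. This is the MP equation, so $g$ is the Stieltjes transform of $\F_{c_n}$. The same equation says that $p\ln(b-z)+n(b-1-\ln b)$ is stationary in $b$, so its total derivative in $z$ is $-pg$. Comparing at $i\infty$ shows that it equals $p\int\ln(\lambda-z)\,d\F_{c_n}(\lambda)$. Hence
$$
X_n(z)-\mathcal M_n(\zeta)=W^\alpha+o_p(1).
$$

The $W^\alpha$ are sums of martingale differences, and $W^{\bar\alpha}=\overline{W^\alpha}$. By \eqref{meanD} and \eqref{cov} their conditional covariances are
$$
\sum_{k<T}\big(\av{D_k^\alpha D_k^\beta}-\av{D_k^\alpha}\av{D_k^\beta}\big)=\mathcal C_n(\zeta_\alpha\zeta_\beta)+o_p(1).
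$$
By \eqref{reg} the fourth moments of the increments sum to at most $C\sum_km_k^{-2}\ell_k^{12\eps}\to0$. The martingale CLT \cite[Theorem 35.12]{Bi} completes the proof.\qed

\section{The proof of Theorems \ref{T1} and \ref{T2}}\label{S7}

\noindent{\bf Proof of Theorem \ref{T1}.}
Take $h=(\ln n)^{1/4}/n$ and $z=t+ih$. For every real $\lambda$,
\begin{equation}\label{sharp}
\Big|\pi1_{\{\lambda\le t\}}+\Im\ln(\lambda-z)+h\Re\frac1{\lambda-z}\Big|\le Ch\Im\frac1{\lambda-z}.
\end{equation}
Indeed, with $s=(\lambda-t)/h$ the left side is $|\pi1_{\{s\le0\}}-\operatorname{arccot}s+s/(1+s^2)|$. This is bounded, and is $O(|s|^{-3})$ at infinity.

Integrate \eqref{sharp} against $pF^{A_n}$ and against $p\,\F_{c_n}$. The Stieltjes transform $g(z)$ is bounded. By \eqref{meanD}, with probability tending to one,
$$
|\tr(A_n-z)^{-1}|=n\,|1-b+\av{D_n}|/|b|\le Cn .
$$
Therefore
$$
\pi p\big(F^{A_n}(t)-\F_{c_n}(t)\big)=-\Im X_n(t+ih)+O_p\big((\ln n)^{1/4}\big).
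$$
We have $\zeta_j=e^{i\vartheta(t_j)}+O(h)$ and $h(V_n+\Theta_n)\to0$. Also $|1-\zeta_i\bar\zeta_j|\asymp|t_i-t_j|+h$ and $|1-\zeta_i\zeta_j|\asymp1$. It follows that
\begin{gather*}
-\Im\mathcal M_n(\zeta_j)=\mu_n(t_j)+O(1),\\
\tfrac12\Re\big(\mathcal C_n(\zeta_i\bar\zeta_j)-\mathcal C_n(\zeta_i\zeta_j)\big)=\sigma_n(t_i,t_j)+O(\ln\ln n).
\end{gather*}
Since $\sigma_n(t,t)\ge\ln n$, all these errors are negligible. Apply Theorem \ref{T3} with $v_j=is_j/\sqrt{\sigma_n(t_j,t_j)}$ for arbitrary real $s_j$, and use the Cram\'er--Wold device.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{C1}.}
Sufficiency and independence follow directly from Theorem \ref{T1}. Conversely, \eqref{univ} and Theorem \ref{T1} imply $\mu_n(t)=o(\sqrt{\ln n})$, by the convergence of types theorem. Choose $t$ with $\vartheta(t)\to\pi/8$. Then both coefficients in $\mu_n(t)$ have positive limits, so $V_n+\Theta_n=o(\sqrt{\ln n})$.\qed

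\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
Fix real $s_j$ and put
$$
t_j'=t_j+\frac{s_j\sqrt{\sigma_n(t_j,t_j)}-\mu_n(t_j)}{\pi pf_{c_n}(t_j)} .
$$
The $j$-th variable in the theorem is at most $s_j$ exactly when $pF^{A_n}(t_j')\ge k_j$. As $|t_j'-t_j|\le n^{-1+o(1)}$, we have
\begin{gather*}
\mu_n(t_j')=\mu_n(t_j)+o(1),\qquad \sigma_n(t_i',t_j')=\sigma_n(t_i,t_j)+o(\ln n),\\
\pi\big(k_j-p\,\F_{c_n}(t_j')\big)=\mu_n(t_j)-s_j\sqrt{\sigma_n(t_j,t_j)}+o(1).
\end{gather*}
So the event says that the $j$-th variable of Theorem \ref{T1}, taken at $t_j'$, is at least $-s_j+o(1)$. Apply Theorem \ref{T1} on a slightly larger interval and use the symmetry of $N(0,R)$.\qed

\section{Appendix 1}

For $j\le k$ we have $m_k/m_j\le\ell_j/\ell_k\le m_j/m_k$. Hence for $a\ge1/2$ and $|s|\le1/4$ the sequence $m_k^{-a}\ell_k^s$ is nondecreasing, and
\begin{equation}\label{sum}
\sum_{j<k}m_j^{-1-a}\ell_j^{s}\le Cm_k^{-a}\ell_k^{s}.
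\end{equation}
For $s>0$ we have $\ell^{-s}\le m^{-s}+\omega_n^{s/10}(m/n)^s$, and so
\begin{equation}\label{sum0}
\sum_{k\le n}m_k^{-1}\ell_k^{-s}\le C_s\big((nh)^{-s}+\omega_n^{s/10}\big)\to0 .
\end{equation}

We use two standard inequalities for martingale differences $d_j$. Here $\E_j$ is the conditional expectation given the past of $d_j$. For scalar $d_j$ and $q\ge2$, Burkholder's inequality \cite{Bu} states that
\begin{equation}\label{Bu}
\E\Big|\sum d_j\Big|^q\le C_q\,\E\Big(\sum\E_j|d_j|^2\Big)^{q/2}+C_q\sum\E|d_j|^q .
\end{equation}
The spaces $\mathbb C$, $L^8$ and $S_4$ are $2$-uniformly smooth \cite{BCL}. For $d_j$ with values in any of them, \cite{Pi} gives
\begin{equation}\label{type}
\E\Big\|\sum d_j\Big\|^2\le C\sum\E\|d_j\|^2
\end{equation}
with an absolute constant.

\begin{lemma}\label{L3}
Let $Y_j$ be a function of $\xi_1,\dots,\xi_{j+1}$ with values in $\mathbb C$, $L^8$ or $S_4$. Suppose that $\E\|Y_j\|^2\le Cm_j^{-1-2a}\ell_j^{2s}$, where $a\ge1/2$ and $|s|\le1/8$. Then, with probability tending to one,
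$$
\Big\|\sum_{j<k}(Y_j-\E_jY_j)\Big\|\le m_k^{-a}\ell_k^{s+\eps/2}\qquad\text{for all }k\le n .
$$
\end{lemma}

\begin{proof}
On a block $\{k:2^i\le m_k<2^{i+1}\}$, both $m_k$ and $\ell_k$ vary by a factor of at most two. By \eqref{type}, \eqref{sum} and Doob's inequality, the bound fails somewhere on the block with probability at most $C\ell^{-\eps}$. As in \eqref{sum0}, the sum over blocks is $O((nh)^{-\eps}+\omega_n^{\eps/10})$.
\end{proof}

The next lemma is the only place where the variance bound \eqref{BZ} enters.

\begin{lemma}\label{L4}
We have $\|\psi_0\|_{\op}\le CL_n^2\,\omega_n^{1/8}/n$.
\end{lemma}

\begin{proof}
For real $f$ with $\|f\|_2\le1$ put $B_f=\E[f(x)(xx^T-I)]$. Write $f=f_1+f_2$ with $f_1=f\,1\{|f|\le\tau\}$ and $\tau=\omega_n^{-1/4}$. Since $\|B_{f_1}\|\le2\tau$,
$$
\tr B_{f_1}^2=\E\big[f_1(x)(x^TB_{f_1}x-\tr B_{f_1})\big]\le2\tau p\,\omega_n^{1/2}.
$$
Also $|\av{f_2}|\le1/\tau$ and $\|f_2\|_{4/3}^2\le1/\tau$. Hence
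$$
\tr B_{f_2}^2\le2\E\big[f_2(x)f_2(x')(x^Tx')^2\big]+\frac{2p}{\tau^2}\le\frac{4pL_n^2}{\tau}.
$$
Thus $\tr B_f^2\le CpL_n^2\omega_n^{1/4}$. By \eqref{init}, for two such functions,
$$
\av{f\,\psi_0[f']}=\frac u{pn}\big(\av f\tr B_{f'}+\av{f'}\tr B_f+\tr B_fB_{f'}\big).
$$
The Cauchy--Schwarz inequality gives the claim. Complex functions are split into real and imaginary parts.
\end{proof}

\section{Appendix 2}

We verify the statements in Remark \ref{ex}.

(a) Rosenthal's inequality gives $L_n=O(1)$, and a direct computation gives $\omega_n=O(1/p)$.

(b) By \cite{Kl}, an isotropic log-concave vector satisfies $\Var f(x)\le C\ln p\;\E|\nabla f(x)|^2$. Hence $\omega_n\le C\ln p/p$. Borell's lemma gives $\|x^Tx'\|_{16}\le C\|\,|x|\,\|_{16}\le C\sqrt p$, so $\Theta_n=O(1)$. The $L^8$ form of the Poincar\'e inequality gives $\|\,|x|^2-p\|_8\le C\sqrt{p\ln p}$. So \eqref{A} holds. Finally $V_n=O(1)$, which is the thin-shell theorem of \cite{KL}.

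(c) Here $p=N^k$ and $|x|^2=p$. Given all factors except $u_i$, we have $x^TBx=u_i^TB'u_i$ with $\|B'\|\le N^{k-1}\|B\|$. The variance of this form is at most $2\tr B'^2$. The Efron--Stein inequality gives $\omega_n\le(2k+1)/N$. Since $x^Tx'=\prod_iu_i^Tu_i'$, we have $L_n\le1+4^k$ and $\Theta_n=(3N/(N+2))^k$.

(d) Let the degree be $k$. The addition formula gives $|x|^2=p$. As a function of one point, $x^Tx'$ is a harmonic of degree $k$ with $L^2$ norm $\sqrt p$. Hypercontractivity \cite{Be} gives $\|x^Tx'\|_{16}\le15^{k/2}\sqrt p$. The derivative of $x$ along any unit tangent vector has squared length $pk(k+N-2)/(N-1)$, so $|\nabla(x^TBx)|^2\le C_kp^2\|B\|^2$. The Poincar\'e inequality on $S^{N-1}$ gives $\omega_n\le C_k/N$.

(e) Let $p$ be even and let $Z$ be standard Gaussian in $\R^{p/2}$. Let $x$ equal $\sqrt2(Z,0)$ or $\sqrt2(0,Z)$ according to a fair coin. Then $L_n=O(1)$. Given the numbers $n_1,n_2=n/2+O_p(\sqrt n)$ of observations of each kind, $A_n$ is the direct sum of two independent rescaled Wishart matrices. Theorem \ref{T1} applies to each. The two centerings $\frac p2\F_{p/(2n_i)}(tn/(2n_i))$ add up to $p\,\F_{c_n}(t)+O_p(1)$, because the terms linear in $n_i-n/2$ cancel. The variances add, so the limit in \eqref{univ} is $N(0,2)$.

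\end{document}
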